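\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\tau}
\newcommand{\h}{\mathsf{h}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Burkholder inequalities by square roots]
{A square root proof of the noncommutative Burkholder inequalities
associated with convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46L53, 46L52. Secondary: 60G42}
\keywords{Noncommutative Burkholder inequalities, Orlicz functions,
moment inequalities, trace inequalities}

\begin{abstract}
We give a short proof of the $\Phi$-moment noncommutative Burkholder
inequalities of Randrianantoanina and Wu, for semifinite von Neumann algebras
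and all Orlicz functions with $1<p_\Phi\leq q_\Phi<2$ or
$2<p_\Phi\leq q_\Phi<\infty$. The column, row, and diagonal parts of a positive
martingale are written explicitly in terms of the increments of its square
root. The proof uses no interpolation theorem and assumes none of the
noncommutative martingale inequalities in $L_p$.
\end{abstract}

\maketitle

\section{Introduction}

Burkholder's inequalities \cite{Bu} measure a martingale by its conditioned
square function and the sizes of its individual differences. Junge and Xu
\cite{JX} extended them to noncommutative $L_p$-spaces, where there is a column
conditioned square function $s_c$ and a row one $s_r$. Bekjan and Chen
\cite{BC} studied noncommutative martingale inequalities in which $t^p$ is
replaced by an Orlicz function $\Phi$, and the Burkholder inequalities of this
type are due to Randrianantoanina and Wu \cite{RW2}. Their main theorem says
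that if $1<p_\Phi\leq q_\Phi<2$, then
\begin{equation}\label{small}
\T\big[\Phi(|x|)\big]\simeq_\Phi
\inf\Big\{\T\big[\Phi(s_c(x^c))\big]+\T\big[\Phi(s_r(x^r))\big]
+\sum_{n\geq1}\T\big[\Phi(|dx^d_n|)\big]\Big\},
\end{equation}
where $x=x^c+x^r+x^d$ ranges over the decompositions of $x$ into three
martingales. They deduce by duality that if $2<p_\Phi\leq q_\Phi<\infty$, then
\begin{equation}\label{large}
\T\big[\Phi(|x|)\big]\simeq_\Phi
\max\Big\{\T\big[\Phi(s_c(x))\big],\ \T\big[\Phi(s_r(x))\big],\
\sum_{n\geq1}\T\big[\Phi(|dx_n|)\big]\Big\}.
\end{equation}

The difficulty in \eqref{small} is to find the decomposition. The proof in
\cite{RW2} starts from a decomposition that works for all $1<p<2$ at once
\cite{RW1}, which rests on the weak type estimates of \cite{Ran}, and transfers
it to $\Phi$-moments through $J$- and $K$-functionals. Randrianantoanina, Wu,
and Xu \cite{RWX} gave a second proof, which also covers functions that are
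$p$-convex for some $p>1$ and $2$-concave. It combines a Davis decomposition
with interpolation and the $\Phi$-moment Burkholder--Gundy inequalities. Two
other constructions are closely related. Jiao, Randrianantoanina, Wu, and Zhou
\cite{JRWZ} obtain the $L_p$ case from Cuculescu projections at all dyadic
levels. Cadilhac and Ricard \cite{CR} treat symmetric norms by means of an
extremal decomposition and Voiculescu's inequality for free sums. For other
approaches to the range $p>2$, see \cite{JOW,JOWZ}.

Our proof starts from an identity. If $(x_n)$ is a positive martingale and
$\delta_n=x_n^{1/2}-x_{n-1}^{1/2}$, then
\begin{equation}\label{identity}
dx_n=\delta_nx_{n-1}^{1/2}+x_{n-1}^{1/2}\delta_n+\delta_n^2.
\end{equation}
After centering, these three terms are the column, row, and diagonal parts. One
telescoping sum, together with one Cuculescu projection, bounds their
distribution functions. The opposite inequality comes from a second telescoping
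sum, for $\T[\log(1+\cdot)]$. The function $\Phi$ enters only at the end,
through a scalar integral. In particular, taking $\Phi(t)=t^p$ reproves the
tracial inequalities of Junge and Xu.

Several ingredients are classical: Cuculescu's construction \cite{Cu}, the
argument behind Klein's trace inequality (see \cite{Ca}), the scalar comparison
of Hellinger distance with entropy, and Marcinkiewicz's integration over
levels. Summing Taylor remainders of a convex functional along a filtration is
also a known device; see \cite{XZ} for a recent noncommutative instance. The
decompositions in \cite{CR} have a shape similar to \eqref{identity}, but their
factors come from a minimization problem. We have not seen \eqref{identity}
used for this purpose before.

Section~2 fixes the notation. Section~3 contains the estimates that do not
involve $\Phi$. In Section~4 we deduce \eqref{small} and then \eqref{large}.
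Section~5 comments on the scope of the method.

\section{Preliminaries}

\subsection{Orlicz functions and noncommutative Orlicz spaces}

Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\T$.
For a $\T$-measurable operator $a$, put
$\lambda_t(a)=\T(\chi_{(t,\infty)}(|a|))$. We use the standard inequalities
(see \cite{FK})
\begin{equation}\label{dist}
\lambda_{s+t}(a+b)\leq\lambda_s(a)+\lambda_t(b),\qquad
\lambda_1(a)\leq\min\big\{\|a\|_1,\|a\|_2^2\big\}.
\end{equation}

An Orlicz function is a continuous, increasing, convex function $\Phi$ on
$[0,\infty)$ with $\Phi(0)=0$ and $\Phi(t)\to\infty$ as $t\to\infty$. With
$M(u)=\sup_{t>0}\Phi(ut)/\Phi(t)$, its indices are
\[
p_\Phi=\lim_{u\to0^+}\frac{\log M(u)}{\log u},\qquad
q_\Phi=\lim_{u\to\infty}\frac{\log M(u)}{\log u}.
\]
We always assume $1<p_\Phi\leq q_\Phi<\infty$. Constants in $\lesssim$ and
$\simeq$ depend only on $\Phi$. In particular, the $\Delta_2$-condition
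$\Phi(2t)\lesssim\Phi(t)$ holds.

Write $\rho(a)=\T[\Phi(|a|)]$. The Orlicz space
$L_\Phi(\M)=\{a:\rho(a)<\infty\}$ is a Banach space under the norm
$\inf\{t>0:\rho(a/t)\leq1\}$. The functional $\rho$ is convex and
$\rho(a^*)=\rho(a)$ (see \cite{FK}). By the $\Delta_2$-condition,
$\rho(a+b)\lesssim\rho(a)+\rho(b)$. Also $\rho$ is bounded on balls, so it is
norm continuous.

Call a nondecreasing function $f:[0,\infty)\to[0,\infty)$ \emph{admissible} if
it is not identically zero and $f(u)\leq Cu\log(1+u)$ for some $C$. Examples
are $\chi_{(k,\infty)}$ for $k>0$, $(u-1)_+$, $\min\{u,u^2\}$, $u^2/(1+u)$,
$\log(1+u^2)$, and
\[
F(u)=(1+u)\log(1+u)-u.
\]

\begin{lemma}\label{integration}
Let $1<p_\Phi\leq q_\Phi<2$ and let $f$ be admissible. Then, with constants
depending only on $\Phi$ and $f$,
\[
\int_0^\infty\T\big[f(|a|/t)\big]\,\Phi(t)\,\frac{dt}{t}\simeq\rho(a),
\qquad a\in L_2(\M).
\]
\end{lemma}

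\begin{proof}
By the spectral theorem and Tonelli's theorem, it suffices to treat a scalar
$a>0$. The integral is then $\int_0^\infty f(1/u)\Phi(au)\,du/u$. Fix
$1<p<p_\Phi$ and $q_\Phi<q<2$. The definition of the indices gives
$\Phi(au)\lesssim\max\{u^p,u^q\}\Phi(a)$. The upper bound follows, since
\[
\int_0^\infty u^{-2}\log(1+1/u)\max\{u^p,u^q\}\,du<\infty.
\]
For the lower bound, choose $k$ with $f(k)>0$. The interval $[1/(2k),1/k]$
contributes at least $f(k)\Phi(a/(2k))\log2\gtrsim\Phi(a)$.
\end{proof}

\subsection{Noncommutative martingales}

We work in the setting of \cite{RW2}. Thus $\M_*$ is separable, and
$(\M_n)_{n\geq1}$ is an increasing sequence of von Neumann subalgebras with
weak*-dense union and trace preserving conditional expectations $\E_n$. By
convention, $\E_0=\E_1$. We identify $x\in L_\Phi(\M)$ with the martingale
$x_n=\E_nx$, $n\geq1$, which converges to it in norm. We put $x_0=0$ and
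$dx_n=x_n-x_{n-1}=D_nx$, where
\[
D_1=\E_1,\qquad D_n=\E_n-\E_{n-1}\quad(n\geq2).
\]
The $D_n$ are mutually orthogonal projections on $L_2(\M)$. Since $\E_n$ is
contractive on $L_1(\M)$ and on $\M$, the operator $\E_na$ is submajorized by
$a$. Hence $\rho(\E_na)\leq\rho(a)$ and $\rho(D_na)\lesssim\rho(a)$.

The space $\F=\bigcup_N\big(L_1(\M_N)\cap\M_N\big)$ of finite martingales is
dense in $L_\Phi(\M)$. For $x\in\F$, define
\[
s_c(x)=\Big(\sum_{n\geq1}\E_{n-1}|dx_n|^2\Big)^{1/2},\qquad s_r(x)=s_c(x^*),
\]
\[
\rho_c(x)=\rho(s_c(x)),\qquad\rho_r(x)=\rho(s_r(x)),\qquad
\rho_d(x)=\sum_{n\geq1}\rho(dx_n).
\]
Each of these is the $\Phi$-moment of an operator in a larger algebra. For
$\rho_d$, that operator is $(dx_n)\in\M\overline\otimes\ell_\infty$. For
$\rho_c$, it is $Ux$, where $U:\F\to L_2(\M\overline\otimes B(\ell_2))$ is
Junge's linear map with $|Ux|=s_c(x)\otimes e_{1,1}$ \cite{Ju}. For $\rho_r$,
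it is $U(x^*)$.

For $\sigma\in\{c,r,d\}$, the Hardy space $\h^\sigma_\Phi(\M)$ is the
completion of $\{x\in\F:\rho_\sigma(x)<\infty\}$ under the norm
$\inf\{t>0:\rho_\sigma(x/t)\leq1\}$. Its elements are regarded as martingales
by taking termwise limits. By truncation, $\h_\Phi^d(\M)$ consists of all
martingales with $\sum_n\rho(dx_n)<\infty$. The maps above embed the Hardy
spaces isometrically in Orlicz spaces, so $\rho_\sigma$ extends to a continuous
convex functional on $\h_\Phi^\sigma(\M)$. As in \cite{RW2}, these extensions
define $\T[\Phi(s_c(x))]$ and $\T[\Phi(s_r(x))]$ for general $x$.

\section{Square roots and some key inequalities}

We first bound a martingale by its conditioned square function, and by its
differences. The column estimate is an analogue of a classical inequality for
concave functions \cite[Section~20]{Bu}. For noncommutative versions with
powers, see \cite{JX,BCPY,JRWZ}.

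\begin{proposition}\label{upper}
For $x\in\F$ and any finite sequence $(a_n)$ in $L_1(\M)\cap\M$,
\begin{align}
\T\big[\log(1+|x|^2)\big]&\leq2\,\T\big[\log(1+s_c(x)^2)\big],\label{up-c}\\
\lambda_2\Big(\sum_nD_na_n\Big)
&\leq2\sum_n\T\big[\min\{|a_n|,|a_n|^2\}\big].\label{up-d}
\end{align}
\end{proposition}

\begin{proof}
Put $L(a)=\T[\log(1+a)]$. If $a$ and $a+h$ are positive elements of
$L_1(\M)\cap\M$, then
\begin{equation}\label{derivative}
L(a+h)-L(a)=\int_0^1\T\big[(1+a+th)^{-1}h\big]\,dt.
\end{equation}
Indeed, $\T[f(a+h)-f(a)]=\int_0^1\T[f'(a+th)h]\,dt$ holds by traciality for
polynomials with $f(0)=0$. It extends to $C^1$ functions with $f(0)=0$ by
uniform approximation of $f'$.

Formula \eqref{derivative} shows that $L$ is increasing. It also gives
$L(a+h)-L(a)\leq\T[(1+a)^{-1}h]$, because
\[
\T\big[(1+a)^{-1}h\big]-\T\big[(1+a+th)^{-1}h\big]
=t\,\T\big[(1+a+th)^{-1}h(1+a)^{-1}h\big]\geq0.
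\]
Taking $a=\E_nb$ and $h=b-a$ for a positive $b$, we obtain Jensen's inequality
$L(b)\leq L(\E_nb)$.

Now let $h_n=\E_{n-1}|dx_n|^2$, $S_n=h_1+\dots+h_n$, and $A_n=|x_n|^2+S_n$,
with $S_0=A_0=0$. Then $\E_{n-1}A_n=A_{n-1}+2h_n$ for all $n\geq1$. By Jensen's
inequality, \eqref{derivative}, and the fact that inversion reverses the
operator order,
\begin{align*}
L(A_n)-L(A_{n-1})&\leq2\int_0^1\T\big[(1+A_{n-1}+2th_n)^{-1}h_n\big]\,dt\\
&\leq2\int_0^1\T\big[(1+S_{n-1}+th_n)^{-1}h_n\big]\,dt
=2\big(L(S_n)-L(S_{n-1})\big).
\end{align*}
If $x\in\M_N$, summing gives $L(|x|^2)\leq L(A_N)\leq2L(S_N)$, which is
\eqref{up-c}.

For \eqref{up-d}, let $u_n=a_n\chi_{[0,1]}(|a_n|)$ and $v_n=a_n-u_n$. By
\eqref{dist}, the left side is at most
\[
\Big\|\sum_nD_nu_n\Big\|_2^2+\Big\|\sum_nD_nv_n\Big\|_1
\leq\sum_n\|u_n\|_2^2+2\sum_n\|v_n\|_1.\qedhere
\]
\end{proof}

We turn to the decomposition. For $0\leq x\in\F$, put
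$\delta_n=x_n^{1/2}-x_{n-1}^{1/2}$ and
\begin{equation}\label{decomposition}
x^c=\sum_{n\geq1}D_n\big(\delta_nx_{n-1}^{1/2}\big),\qquad x^r=(x^c)^*,\qquad
x^d=\sum_{n\geq1}D_n\big(\delta_n^2\big).
\end{equation}
The sums are finite and the square roots lie in $L_2(\M)\cap\M$, so all three
parts belong to $\F$. Applying $D_n$ to \eqref{identity} and summing gives
$x=x^c+x^r+x^d$. Two lemmas are needed to estimate these parts.

\begin{lemma}\label{entropy}
Let $g(t)=t/(1+t)$. For $0\leq x\in\F$,
\[
\sum_{n\geq1}\T\big[\delta_n^2\big(g(x_{n-1})+g(x_n)\big)\big]
\leq4\,\T\big[F(x)\big].
\]
\end{lemma}

\begin{proof}
Let $s,t\geq0$ and $m=\max\{s,t\}$. We have $F''(u)=1/(1+u)$ and
$(s-t)^2\geq m(\sqrt s-\sqrt t)^2$. Taylor's formula therefore gives
\begin{equation}\label{scalar}
F(s)-F(t)-F'(t)(s-t)\geq\frac{(s-t)^2}{2(1+m)}
\geq\frac14(\sqrt s-\sqrt t)^2\big(g(t)+g(s)\big).
\end{equation}
We claim that for positive $a,b\in L_1(\M)\cap\M$,
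\begin{equation}\label{klein}
\T\big[F(b)-F(a)-F'(a)(b-a)\big]
\geq\frac14\T\big[(b^{1/2}-a^{1/2})^2\big(g(a)+g(b)\big)\big].
\end{equation}
Suppose first that the spectral decompositions $a=\sum_it_iP_i$ and
$b=\sum_js_jQ_j$ are finite, with $\sum_iP_i=\sum_jQ_j=1$. After expanding the
square and using traciality, every term in \eqref{klein} has the form
$\T[f_1(b)f_2(a)]$ with $f_1(0)f_2(0)=0$. Hence \eqref{klein} is the sum of the
inequalities \eqref{scalar} at the points $(s_j,t_i)\neq(0,0)$, with the finite
nonnegative weights $\T(Q_jP_i)$.

In general, apply this case to $2^{-k}\lfloor2^ka\rfloor$ and
$2^{-k}\lfloor2^kb\rfloor$. These increase to $a$ and $b$ and converge both in
$\M$ and in $L_1(\M)$, while their square roots converge in $L_2(\M)$. So both
sides of \eqref{klein} pass to the limit.

Finally, take $a=x_{n-1}$ and $b=x_n$. The term $\T[F'(x_{n-1})dx_n]$ vanishes,
by the martingale property if $n\geq2$ and because $F'(0)=0$ if $n=1$. The left
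sides of \eqref{klein} thus sum to $\T[F(x)]$.
\end{proof}

\begin{lemma}\label{weight}
Let $0\leq z\in\M_N$, let $c_n\in L_1(\M_n)\cap\M_n$ for $1\leq n\leq N$, and
put $y=\sum_nD_nc_n$. Then
\[
\lambda_1(s_c(y))\leq\T\big[(z-1)_+\big]
+3\sum_n\T\big[|c_n|^2(1+\E_{n-1}z)^{-1}\big].
\]
\end{lemma}

\begin{proof}
We may assume that $b=(z-1)_+$ has finite trace. Following Cuculescu \cite{Cu},
define decreasing projections $R_n\in\M_n$ by
\[
R_0=1,\qquad R_n=R_{n-1}-\chi_{(1,\infty)}\big(R_{n-1}(\E_nb)R_{n-1}\big).
\]
Then $R_n(\E_nb)R_n\leq1$ and
\[
\T(R_{n-1}-R_n)\leq\T\big[(R_{n-1}-R_n)\E_nb\big]=\T\big[(R_{n-1}-R_n)b\big].
\]
So $R=R_N$ satisfies $\T(1-R)\leq\T(b)$. Since $z\leq1+b$, it also satisfies
$R(1+\E_nz)R\leq3$ for $n\leq N$. This says that
$\|(1+\E_nz)^{1/2}R\|_\infty^2\leq3$. Passing to the adjoint gives
$(1+\E_nz)^{1/2}R(1+\E_nz)^{1/2}\leq3$, that is,
\[
R\leq3(1+\E_nz)^{-1},\qquad 0\leq n\leq N.
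\]
As $\E_{n-1}|D_nc_n|^2\leq\E_{n-1}|c_n|^2$, it follows that
\[
\T\big[Rs_c(y)^2\big]\leq\sum_n\T\big[R\,\E_{n-1}|c_n|^2\big]
\leq3\sum_n\T\big[(1+\E_{n-1}z)^{-1}|c_n|^2\big].
\]
The projection $\chi_{(1,\infty)}(s_c(y))$ is dominated both by $1$ and by
$s_c(y)^2$. Its trace is therefore at most $\T(1-R)+\T[Rs_c(y)^2]$.
\end{proof}

\begin{proposition}\label{lower}
For $0\leq x\in\F$, with the notation of \eqref{decomposition},
\[
\lambda_1(s_c(x^c))\leq13\,\T\big[F(x)\big],\qquad
\sum_{n\geq1}\lambda_9(\delta_n^2)\leq8\,\T\big[F(x)\big].
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{weight} with $z=x$ and $c_n=\delta_nx_{n-1}^{1/2}$. Here
$c_1=0$, and for $n\geq2$,
\[
\T\big[|c_n|^2(1+x_{n-1})^{-1}\big]=\T\big[\delta_n^2g(x_{n-1})\big].
\]
Moreover $(t-1)_+\leq F(t)$, since $F\geq0$ and the minimum of $F(t)-t$ is
$2-e>-1$. The first inequality now follows from Lemma~\ref{entropy}.

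For the second, fix $n$ and put $P=\chi_{[0,1]}(x_{n-1})$ and
$Q=\chi_{[0,1]}(x_n)$. Then $\|Q\delta_nP\|_\infty\leq2$, and
\[
\delta_n-Q\delta_nP=\delta_n(1-P)+(1-Q)\delta_nP
\]
is an orthogonal sum in $L_2(\M)$. By \eqref{dist} and the inequality
$\chi_{(1,\infty)}\leq2g$,
\begin{align*}
\lambda_9(\delta_n^2)=\lambda_3(\delta_n)\leq\|\delta_n-Q\delta_nP\|_2^2
&\leq\T\big[\delta_n^2\big((1-P)+(1-Q)\big)\big]\\
&\leq2\,\T\big[\delta_n^2\big(g(x_{n-1})+g(x_n)\big)\big].
\end{align*}
Sum over $n$ and use Lemma~\ref{entropy} again.
\end{proof}

\section{$\Phi$-moment versions of Burkholder inequalities}

We can now prove the main theorem, which is \cite[Theorem~4.1]{RW2}.

\begin{theorem}\label{main}
Suppose that $1<p_\Phi\leq q_\Phi<2$. For $x\in L_\Phi(\M)$, let $S_\Phi(x)$ be
the infimum of $\rho_c(x^c)+\rho_r(x^r)+\rho_d(x^d)$ over all decompositions
$x=x^c+x^r+x^d$ with $x^\sigma\in\h_\Phi^\sigma(\M)$. Then
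\[
S_\Phi(x)\lesssim\T\big[\Phi(|x|)\big]\lesssim S_\Phi(x).
\]
\end{theorem}

\begin{proof}
We start with the second inequality. Apply Proposition~\ref{upper} to $y/t$,
where $y\in\F$, and to $(a_n/t)$. Integrating against $\Phi(t)\,dt/t$ and using
Lemma~\ref{integration} on both sides, we get
\begin{equation}\label{easy}
\rho(y)\lesssim\rho_c(y),\qquad
\rho\Big(\sum_nD_na_n\Big)\lesssim\sum_n\rho(a_n).
\end{equation}
Taking adjoints in the first estimate and $a_n=dy_n$ in the second, we find
that $\rho\lesssim\rho_\sigma$ on $\F$ for each $\sigma\in\{c,r,d\}$. Hence the
natural map $\h_\Phi^\sigma(\M)\to L_\Phi(\M)$ is bounded, and by continuity
$\rho\lesssim\rho_\sigma$ on all of $\h_\Phi^\sigma(\M)$. Every decomposition
of $x$ thus satisfies
\[
\rho(x)\lesssim\sum_\sigma\rho(x^\sigma)
\lesssim\sum_\sigma\rho_\sigma(x^\sigma).
\]

The first inequality is proved in three steps.

\smallskip
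\noindent Step 1. \emph{Positive finite martingales.}
Let $0\leq x\in\F$ and take the decomposition \eqref{decomposition}. Replacing
$x$ by $x/t$ replaces $x^c$ by $x^c/t$ and $\delta_n^2$ by $\delta_n^2/t$. So
Proposition~\ref{lower} gives
\[
\lambda_1\big(s_c(x^c)/t\big)+\sum_n\lambda_9\big(\delta_n^2/t\big)
\leq21\,\T\big[F(x/t)\big],\qquad t>0.
\]
Integrate against $\Phi(t)\,dt/t$. By Lemma~\ref{integration},
$\rho_c(x^c)+\sum_n\rho(\delta_n^2)\lesssim\rho(x)$. Since
$\rho_r(x^r)=\rho_c(x^c)$ and $\rho(D_n(\delta_n^2))\lesssim\rho(\delta_n^2)$,
we conclude that
\begin{equation}\label{goal}
\rho_c(x^c)+\rho_r(x^r)+\rho_d(x^d)\lesssim\rho(x).
\end{equation}

\smallskip
\noindent Step 2. \emph{Finite martingales.}
Let $x\in\F$. The positive and negative parts of its real and imaginary parts
lie in $\F$, and each has $\Phi$-moment at most $\rho(x)$. Combining their four
decompositions gives a decomposition of $x$ within $\F$ that satisfies
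\eqref{goal}.

\smallskip
\noindent Step 3. \emph{The general case.}
Let $0\neq x\in L_\Phi(\M)$. Put $w_0=0$, and choose $w_k\in\F$ converging to
$x$ so fast that $\rho(2^{k+2}(x-w_k))\leq\rho(4x)$ for all $k\geq0$. With
$v_k=2^k(w_k-w_{k-1})$ we have $x=\sum_{k\geq1}2^{-k}v_k$, and
$\rho(v_k)\leq\rho(4x)$ by convexity. Decompose each $v_k$ by Step~2. Then
$\rho_\sigma(v_k^\sigma)\lesssim\rho(x)$, so $(v_k^\sigma)_k$ is bounded in
$\h_\Phi^\sigma(\M)$. The series $x^\sigma=\sum_k2^{-k}v_k^\sigma$ therefore
converges in that space, and hence also in $L_\Phi(\M)$. Thus $x=x^c+x^r+x^d$.
By convexity and continuity,
$\rho_\sigma(x^\sigma)\leq\sup_k\rho_\sigma(v_k^\sigma)\lesssim\rho(x)$.
\end{proof}

The companion result for indices larger than $2$ follows by duality. For its
second inequality we use the argument of \cite{RW2}, based on Young's
inequality. The first inequality is obtained in \cite{RW2} by interpolating the
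theorem of Junge and Xu. Here we derive it from Section~3.

\begin{theorem}\label{dual}
Suppose that $2<p_\Phi\leq q_\Phi<\infty$. For $x\in L_\Phi(\M)$, put
$M_\Phi(x)=\max\{\rho_c(x),\rho_r(x),\rho_d(x)\}$. Then
\[
M_\Phi(x)\lesssim\T\big[\Phi(|x|)\big]\lesssim M_\Phi(x).
\]
\end{theorem}

\begin{proof}
It suffices to treat $x\in\F$. Indeed, the first inequality on $\F$ makes the
natural maps $L_\Phi(\M)\to\h_\Phi^\sigma(\M)$ bounded, and both inequalities
then extend by continuity.

The complementary function $\Phi^*(v)=\sup_{u\geq0}(uv-\Phi(u))$ has indices
conjugate to those of $\Phi$ \cite[Corollary~11.6]{Ma}, so
$1<p_{\Phi^*}\leq q_{\Phi^*}<2$. Denote its moments by $\rho^*$ and
$\rho^*_\sigma$. For $x,y\in\F$ and $0<\eps\leq1$,
\begin{equation}\label{young}
|\T(x^*y)|\leq\rho(x/\eps)+\eps\rho^*(y),\qquad
|\T(x^*y)|\leq\rho_\sigma(x/\eps)+\eps\rho_\sigma^*(y).
\end{equation}
The first estimate follows from Young's inequality and the bound
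$|\T(x^*y)|\leq\int_0^\infty\mu_t(x)\mu_t(y)\,dt$ by singular values \cite{FK}.
The second is the same estimate in a larger algebra, since $U$ and
$x\mapsto(dx_n)$ preserve $L_2$ inner products; for rows, take adjoints.
Choosing $\eps$ small in the first estimate shows that
\begin{equation}\label{absorb}
\text{if }A=\T(x^*y)\geq0\text{ and }\rho^*(y)\lesssim A,
\text{ then }A\lesssim\rho(x).
\end{equation}

Let $\varphi(t)=\Phi(t)/t$, with $\varphi(0)=0$. This function is increasing,
so $\Phi^*(\varphi(t))=\sup_uu(\varphi(t)-\varphi(u))\leq\Phi(t)$. Also
$\varphi(t)=O(t)$ near $0$. Hence, for $a\in\F$ with polar decomposition
$a=u|a|$, the operator $a^\sharp=u\varphi(|a|)$ lies in $\F$ and satisfies
\[
\T(a^*a^\sharp)=\rho(a),\qquad\rho^*(a^\sharp)\leq\rho(a).
\]

We prove the first inequality. For the diagonal term, take
$y=\sum_nD_n((dx_n)^\sharp)$. Then $\T(x^*y)=\rho_d(x)$, and
$\rho^*(y)\lesssim\rho_d(x)$ by \eqref{easy} for $\Phi^*$. So \eqref{absorb}
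gives $\rho_d(x)\lesssim\rho(x)$.

For the column term, define $\psi(0)=0$ and
\[
\frac1{\psi(u)}=\int_0^\infty\frac{\Phi^*(t)}{t(t+u)}\,\frac{dt}{t},\qquad u>0.
\]
Lemma~\ref{integration} with $f(u)=u^2/(1+u)$ gives
$\psi(u)\simeq u^2/\Phi^*(u)$. In particular, $\psi$ is continuous at $0$ and
$t^2\psi(\varphi(t))\gtrsim\Phi(t)$. Since inversion reverses the operator
order, $\psi$ is operator monotone. A continuous nonnegative operator monotone
function on $[0,\infty)$ is operator concave \cite[Theorem~V.2.5]{Bh}. The
operator Jensen inequality \cite{Ch} thus gives $\E_n\psi(z)\leq\psi(\E_nz)$
for $0\leq z\in\M$. Put
\[
z=\varphi(s_c(x)),\qquad w_n=\psi(\E_{n-1}z),\qquad y=\sum_ndx_nw_n\in\F.
\]
Then $dy_n=dx_nw_n$, and
\[
A:=\T(x^*y)=\sum_n\T\big[(\E_{n-1}|dx_n|^2)w_n\big]
\geq\T\big[s_c(x)^2\psi(z)\big]\gtrsim\rho_c(x)\geq\rho^*(z).
\]
Lemma~\ref{weight}, applied to $z/t$ and $c_n=dx_nw_n/t$, gives
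\[
\lambda_1\big(s_c(y)/t\big)\leq\T\big[(z/t-1)_+\big]
+\frac3t\sum_n\T\big[|dx_n|^2w_n^2(t+\E_{n-1}z)^{-1}\big].
\]
Integrate against $\Phi^*(t)\,dt/t$. By the definition of $\psi$, the last term
integrates to $3A$. So \eqref{easy} and Lemma~\ref{integration} yield
$\rho^*(y)\lesssim\rho_c^*(y)\lesssim\rho^*(z)+A\lesssim A$. By \eqref{absorb},
$\rho_c(x)\lesssim A\lesssim\rho(x)$. The row term follows by taking adjoints.

For the second inequality, apply Step~2 above to $y=x^\sharp$ and $\Phi^*$. It
gives $y=y^c+y^r+y^d$ in $\F$ with
$\sum_\sigma\rho^*_\sigma(y^\sigma)\leq K\rho(x)$, where $K\geq1$ depends only
on $\Phi$. By \eqref{young} with $\eps=1/(2K)$,
\[
\rho(x)=\sum_\sigma\T(x^*y^\sigma)
\leq\sum_\sigma\rho_\sigma(2Kx)+\tfrac12\rho(x).
\]
The $\Delta_2$-condition now gives $\rho(x)\lesssim M_\Phi(x)$.
\end{proof}

\section{Concluding remarks}

The decomposition in Steps 1 and 2 does not depend on $\Phi$. For $x\in\F$ it
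therefore works for all the functions $t^p$, $1<p<2$, at once. For such $x$,
this recovers the simultaneous decomposition of \cite{RW1}, which is the
starting point of \cite{RW2}.

We have not tried to optimize constants. Those in Lemma~\ref{integration}
deteriorate as the indices approach $1$ or $2$. As written, the argument gives
neither the optimal orders of the $L_p$ constants found in
\cite{Ran,JRWZ,JOWZ} nor the cases of \cite{RWX} in which an index equals $2$.

\end{document}
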